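\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The first slope of a Fano hypersurface]{The multiplicity of the first slope \\ for smooth Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth hypersurface of degree $d\leq n$ in ${\mathbb P}^n$ over a finite field, the slopes of Frobenius on primitive cohomology are at least $\mu=\lfloor n/d\rfloor$, and the multiplicity of the slope $\mu$ is at most the first nonzero primitive Hodge number $h$. We prove that these are the only restrictions on that multiplicity. If $d\geq 3$ and cubic surfaces are excluded, then in every characteristic each $m$ with $0\leq m\leq h$ occurs, on a family of the expected codimension $h-m$. In particular, the abelian fivefolds attached to smooth cubic threefolds have every $p$-rank from $0$ to $5$.
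\end{abstract}
\maketitle

\section{Introduction}

Ax \cite{Ax} proved that the number of zeros of a polynomial of low degree over ${\mathbb F}_q$ is divisible by a high power of $q$, and Katz \cite{K1} related the exponent to Hodge theory. More generally, the Newton polygon of a smooth projective hypersurface lies on or above its Hodge polygon (Dwork \cite{D3}, Mazur \cite{M}), and the two coincide for the general hypersurface (Illusie \cite{I}). The converse problem is to say which of the remaining polygons occur. Its first step is to find the possible lengths of the segment along which the Newton polygon follows the first side of the Hodge polygon. In this article we settle that question for Fano hypersurfaces.

For curves the length in question is the $p$-rank. Faber and van der Geer \cite{FG} showed that all $p$-ranks occur in every genus, and Glass and Pries \cite{GP} did the same for hyperelliptic curves in odd characteristic. For hypersurfaces of degree $d>n$ in ${\mathbb P}^n$ it is the stable rank of the Hasse--Witt matrix, whose variation was studied by Koblitz \cite{Ko}. When $d\leq n$ the Hasse--Witt matrix is empty and the first side has positive slope. Adolphson and Sperber found a substitute for it, first when $d\mid n+1$ \cite{AS1} and then in general \cite{AS2}, and proved it generically invertible. Like Illusie's theorem, this shows that the largest length occurs. Smaller lengths occur in special examples, which depend on the prime. Thus the Fermat hypersurface is supersingular if $-1$ is a power of $p$ modulo $d$ \cite{SK}, but it is ordinary if $p\equiv 1\pmod d$.

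Our result has no condition on $p$, which may be $2$ or may divide $d$. We use Dwork's theory because it applies to singular hypersurfaces. This lets us study the stratification near a very singular point, where it is governed by the faces of a cone. The main work is to show that the smallest stratum through that point is not contained in the discriminant.

We now state the results. Let $k$ be an algebraic closure of ${\mathbb F}_p$ and let $S$ be the space of forms of degree $d$ in $x_1,\dots,x_{n+1}$ over $k$. We assume throughout that $3\leq d\leq n$ and write
\begin{equation}\label{mur}
n+1=\mu d+r,\qquad 1\leq r\leq d.
\end{equation}
Thus $\mu=\lfloor n/d\rfloor\geq 1$, and $r=1$ exactly when $d\mid n$. If $f\in S$ has coefficients in ${\mathbb F}_q$, $q=p^a$, and $X_f\subseteq{\mathbb P}^n$ is its zero scheme, define a rational function $P_f(t)$ by
\begin{equation}\label{zeta}
Z(X_f/{\mathbb F}_q,t)=\frac{P_f(t)^{(-1)^n}}{(1-t)(1-qt)\cdots(1-q^{n-1}t)}.
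\end{equation}
By Ax's theorem, its reciprocal zeros and poles $\rho$ satisfy $\ord_q\rho\geq\mu$, where $\ord_q q=1$. Let $m(f)$ be the number of reciprocal zeros with $\ord_q\rho=\mu$ minus the number of such reciprocal poles. This integer does not depend on the choice of ${\mathbb F}_q$ and is invariant under ${\rm GL}_{n+1}(k)$.

Let $S^{\rm sm}\subseteq S$ be the open set of forms that define smooth hypersurfaces. For $f\in S^{\rm sm}$ the function $P_f(t)$ is a polynomial, and $m(f)$ is the multiplicity of the slope $\mu$ in primitive middle cohomology. Hence $0\leq m(f)\leq h$, where $h$ is the primitive Hodge number $h^{\mu,n-1-\mu}$:
\begin{equation}\label{hodge}
h=\begin{cases}\binom{n+d-r}{n}&\text{if $r\geq 2$,}\\[3pt]
\binom{n+d-1}{n}-(n+1)&\text{if $r=1$.}\end{cases}
\end{equation}
By Grothendieck's specialization theorem (see \cite{K2}), the sets
\[ V_m=\{f\in S^{\rm sm}\mid m(f)\leq m\} \]
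are closed in $S^{\rm sm}$.

\begin{theorem}\label{main}
Let $p$ be any prime, let $3\leq d\leq n$, and suppose $(n,d)\neq(3,3)$. There is a chain
\[ \emptyset\neq Z_0\subset Z_1\subset\dots\subset Z_h=S^{\rm sm} \]
with the following properties.\\
{\bf (a)} The set $Z_m$ is an irreducible component of $V_m$ of codimension $h-m$, and its general member satisfies $m(f)=m$.\\
{\bf (b)} Restriction to a hyperplane maps each $Z_m$ dominantly to the space of forms of degree $d$ in $n$ variables.
\end{theorem}

Cubic surfaces are a true exception, since $m(f)=6$ for all the smooth ones. The case $m=0$ gives hypersurfaces for which the Ax--Katz exponent can be raised over all extensions at once.

\begin{corollary}
Under the hypotheses of Theorem $\ref{main}$, there are a power $q$ of $p$, a smooth hypersurface $X\subseteq{\mathbb P}^n$ of degree $d$ over ${\mathbb F}_q$, and $\epsilon>0$ such that
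\[ \ord_q\big(\#X({\mathbb F}_{q^s})-\#{\mathbb P}^{n-1}({\mathbb F}_{q^s})\big)\geq(\mu+\epsilon)s\quad\text{for all $s\geq 1$.} \]
\end{corollary}

{\it Example $1$.} For cubic threefolds, $\mu=1$, $r=2$, and $h=5$. The Albanese variety of the surface of lines on $X_f$ has dimension $5$, and its Frobenius eigenvalues are the numbers $\rho/q$ (see \cite{BSD,DLR}). Its $p$-rank is therefore $m(f)$. So in every characteristic all six $p$-ranks occur, and a general cubic surface is a hyperplane section of a smooth cubic threefold of any prescribed $p$-rank.

{\it Example $2$.} For quartic threefolds the slope $1$ occurs with every multiplicity from $0$ to $30$. For cubic fivefolds the slope $2$ occurs with every multiplicity from $0$ to $21$. These two cases need a separate argument at the end of Section 8.

{\it Remark.} The theorem provides one component of each $V_m$ of the expected dimension. We do not know whether $V_m$ can have other components of larger dimension. Nor do we control the field of definition of the hypersurfaces obtained.

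The plan of the article is as follows. Section 2 fixes notation. In Section 3 we express $m(f)$, for singular as well as smooth $f$, through the stable rank of a matrix. Section 4 contains the purity statement we need, and in Section 5 we decompose the matrix along the faces of a cone. In Section 6 we choose a base point and reduce Theorem \ref{main} to a smoothness assertion. That assertion is proved in Section 7 when $d\nmid n$ and in Section 8 when $d\mid n$.

\section{Notation}

For $u\in{\mathbb Z}^{n+1}$ let $|u|$ be the sum of the coordinates, and let ${\bf e}_1,\dots,{\bf e}_{n+1}$ be the standard basis. We write $f=\sum_{|c|=d}\lambda_cx^c$ and call $c$ an {\it exponent\/} of $f$ if $\lambda_c\neq 0$. We say that $f$ is {\it singular at\/} $P\in{\mathbb P}^n$ if $f$ and all its first partial derivatives vanish at $P$. Such forms make up a subspace $W_P\subseteq S$ of codimension $n+1$.

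Divide $x_1,\dots,x_{\mu d}$ into $\mu$ {\it blocks\/} of $d$ consecutive variables, and denote the remaining $r$ variables also by $y_1,\dots,y_r$. When $r=1$ we write $y$ for $y_1=x_{n+1}$. Let $x^{{\bf a}_i}$ be the product of the variables in the $i$-th block, and put
\begin{equation}
f_0=x^{{\bf a}_1}+\dots+x^{{\bf a}_\mu},\qquad {\bf a}={\bf a}_1+\dots+{\bf a}_\mu.
\end{equation}
Monomials that partition the variables in this way are used in \cite[Equation (1.9)]{AS1} to make a Hasse invariant nonzero for all $p$.

Let $B^+$ be the set of $b\in{\mathbb N}^{n+1}$ such that $|b|=d$ and $y_1\cdots y_r$ divides $x^b$. The map $b\mapsto b+{\bf a}$ is a bijection from $B^+$ to
\[ U=\{u\in({\mathbb Z}_{>0})^{n+1}\mid |u|=(\mu+1)d\}, \]
and we use it to identify these two index sets. If $r\geq 2$, put $B^0=\emptyset$ and $\delta=0$. If $r=1$, put $\delta=1$ and
\[ B^0=\{{\bf e}_{n+1}+{\bf a}_i-{\bf e}_j\mid \text{$1\leq i\leq\mu$, $x_j$ in the $i$-th block}\}. \]
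In both cases $B=B^+\setminus B^0$ has $h+\delta$ elements, by \eqref{hodge}.

For a matrix or vector $M$ over $k$, let $M^{(p^i)}$ be obtained by raising each entry to the power $p^i$. A square matrix $M$ defines a semilinear operator $\Phi_M(v)=(Mv)^{(1/p)}$. Its {\it stable rank\/} $\st M$ is the dimension of the image of $\Phi_M^j$ for large $j$, that is, the rank of $M^{(p^{j-1})}\cdots M^{(p)}M$ for any $j$ at least the size of $M$. We use three standard facts. Stable rank is additive with respect to an invariant subspace and the quotient by it. The solutions of ${}^tMv^{(p)}=v$ form an ${\mathbb F}_p$-vector space of dimension $\st M$. If $M$ has entries in ${\mathbb F}_q$, then
\begin{equation}\label{stdeg}
\st M=\deg\det\big(1-tM^{(p^{a-1})}\cdots M^{(p)}M\big).
\end{equation}

\section{A matrix for the first slope}

Let ${\rm AH}(t)=\exp(\sum_{i\geq0}t^{p^i}/p^i)=\sum_{\nu\geq0}e_\nu t^\nu$ be the Artin--Hasse series. The $e_\nu$ are $p$-integral, and $e_\nu=1/\nu!$ for $\nu<p$. Define polynomials $E_u(\lambda)$ by
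\[ \prod_{|c|=d}{\rm AH}(\lambda_cx^c)=\sum_uE_u(\lambda)x^u. \]
Explicitly,
\begin{equation}\label{Eu}
E_u(\lambda)=\sum_{\sum_c\nu_cc=u}\ \prod_c e_{\nu_c}\lambda_c^{\nu_c},
\end{equation}
and $E_u=0$ for $u\notin{\mathbb N}^{n+1}$. For $f=\sum\lambda_cx^c\in S$ set
\begin{equation}
A(f)=\big(E_{pu-v}(\lambda)\big)_{u,v\in U}.
\end{equation}
When $r=1$ we also set $u_j=(1,\dots,1)-{\bf e}_j$ and $H_j(f)=E_{(p-1)u_j}(\lambda)$ for $1\leq j\leq n+1$.

Up to sign, $A(f)$ is the matrix of \cite{AS2}, and the next proposition is essentially the congruence proved there. The case $r=d$ is contained in \cite[Proposition 1.7]{AS1}. We give the proof, following \cite[Section 7]{AS1}, because we need the exact correction term for $r=1$.

\begin{proposition}\label{dwork}
For every $f\in S$,
\[ m(f)=\begin{cases}\st A(f)&\text{if $r\geq2$,}\\ \st A(f)-\#\{j\mid H_j(f)\neq0\}&\text{if $r=1$.}\end{cases} \]
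\end{proposition}

\begin{proof}
Suppose $f$ is defined over ${\mathbb F}_q$, and let $\hat\lambda$ be the Teichm\"uller lifting of its coefficients. Let $\gamma$ be a zero of $\sum_{i\geq 0} t^{p^i}/p^i$ with $\ord_p\gamma=1/(p-1)$. Consider the infinite matrix
\[ M(\hat\lambda)=\big(\gamma^{(p-1)|u|/d}E_{pu-v}(\hat\lambda)\big)_{u,v}, \]
indexed by the $u,v\in{\mathbb N}^{n+1}$ with $|u|$ and $|v|$ divisible by $d$. This is the matrix of Dwork's operator for the polynomial $wf(x)$ and the splitting function ${\rm AH}(\gamma t)$, in the basis $(\gamma w)^{|u|/d}x^u$. Put $\alpha=M(\hat\lambda^{p^{a-1}})\cdots M(\hat\lambda)$. If $E_{pu-v}\neq0$, the support of $v$ is contained in that of $u$. So these matrices are block triangular. For $I\subseteq\{1,\dots,n+1\}$ let $\alpha_I$ be the diagonal block of $\alpha$ indexed by the vectors with support $I$.

Fix $s\geq1$ and put $Q=q^s$. Dwork's trace formula \cite{D1,D2} states that, for a nontrivial additive character $\Psi$ of ${\mathbb F}_Q$ and each $J\subseteq\{1,\dots,n+1\}$,
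\[ \sum_{w\in{\mathbb F}_Q^\times}\ \sum_{\substack{x\in{\mathbb F}_Q^{n+1}\\ {\rm supp}\,x=J}}\Psi(wf(x))=(Q-1)^{|J|+1}\sum_{I\subseteq J}\Tr\alpha_I^s. \]
Summing over $J$ and adding the terms with $w=0$ gives
\[ Q\cdot\#\{x\in{\mathbb F}_Q^{n+1}\mid f(x)=0\}=Q^{n+1}+\sum_I(Q-1)^{|I|+1}Q^{n+1-|I|}\Tr\alpha_I^s. \]
By \eqref{zeta}, the number of zeros of $f$ equals $Q^n+(-1)^{n+1}(Q-1)\sum\rho^s$. Here $\rho$ runs over the reciprocal zeros and poles of $P_f$, the poles being counted negatively. Therefore
\begin{equation}\label{trace}
\sum(q\rho)^s=(-1)^{n+1}\sum_I(q^s-1)^{|I|}q^{s(n+1-|I|)}\Tr\alpha_I^s.
\end{equation}
Expanding $(q^s-1)^{|I|}$, we see that $P_f(qt)$ is a finite product of integral powers of the entire functions $\det(1-q^jt\alpha_I)$ with $j\geq n+1-|I|$. The factor with $j=n+1-|I|$ has exponent $(-1)^{n+1-|I|}$.

Put $\omega=\lceil|I|/d\rceil$. Every row of the $I$-block of $M(\hat\lambda)$ is divisible by $\gamma^{(p-1)\omega}$. After dividing by this number, only the rows with $|u|=d\omega$ can be nonzero modulo $\gamma$. So the reciprocal zeros of $\det(1-t\alpha_I)$ have $\ord_q\geq\omega$. By \eqref{stdeg}, the number with $\ord_q=\omega$ is the stable rank of the matrix $(E_{pu-v}(\lambda))$ indexed by the $u,v$ with support $I$ and $|u|=|v|=d\omega$.

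The integer $n+1-|I|+\lceil|I|/d\rceil$ equals $\mu+1$ if $|I|=n+1$, or if $|I|=n$ and $r=1$. In all other cases it is larger. The finite matrix just described is $A(f)$ in the first case and one of the $1\times1$ matrices $H_j(f)$ in the second. Counting the reciprocal zeros and poles of $P_f(qt)$ with $\ord_q=\mu+1$ now gives the result.
\end{proof}

For $r=1$ we absorb the correction term into the matrix. For $1\leq j\leq n$ let $v_j$ be the column vector, indexed by $B^+$, of the coefficients of $y\,\partial f/\partial x_j$. When it is indexed by $U$, its entry at $u_j+c$ is $c_j\lambda_c$.

\begin{lemma}\label{partials}
If $r=1$, then $A(f)v_j=-H_j(f)v_j^{(p)}$ for $1\leq j\leq n$.
\end{lemma}

\begin{proof}
Apply $x_j\,\partial/\partial x_j$ to $x^{u_j}\prod_c{\rm AH}(\lambda_cx^c)\in k[[x]]$ and take the coefficient of $x^{pu}$, where $u\in U$. Since $t\,{\rm AH}'(t)/{\rm AH}(t)=\sum_i t^{p^i}$, we obtain
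\[ 0=\sum_{i\geq0}\sum_c c_j\lambda_c^{p^i}E_{pu-u_j-p^ic}(\lambda). \]
The terms with $i=0$ add up to the entry of $A(f)v_j$ at $u$. A nonzero term with $i\geq1$ requires $u-p^{i-1}c\geq u_j$ coordinatewise. Since $|u|=(\mu+1)d$ and $|u_j|=\mu d$, this forces $i=1$ and $u=u_j+c$. That term equals $(c_j\lambda_c)^pH_j(f)$.
\end{proof}

Still assuming $r=1$, let $v^0$ and $v^1$ be the submatrices of $(v_1,\dots,v_n)$ with rows in $B^0$ and $B$, respectively. The matrix $v^0$ is square. Let $A^{01}$ and $A^{11}$ be the submatrices of $A(f)$ with columns in $B$ and with rows in $B^0$ and $B$, respectively. On the open set
\[ \Omega=\{f\in S\mid \det v^0\neq0,\ H_{n+1}(f)\neq0\} \]
define
\begin{equation}\label{Abar}
\bar A(f)=A^{11}-R^{(p)}A^{01},\qquad R=v^1(v^0)^{-1}.
\end{equation}
When $r\geq2$, put $\Omega=S$ and $\bar A(f)=A(f)$. In both cases $\bar A$ is a square matrix of regular functions on $\Omega$, indexed by $B$.

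\begin{corollary}\label{stm}
For $f\in\Omega$ we have $\st\bar A(f)=m(f)+\delta$.
\end{corollary}

\begin{proof}
We may assume $r=1$. The vectors $v_1,\dots,v_n$ are independent. By Lemma \ref{partials} their span is invariant under $\Phi_{A(f)}$, which has stable rank $\#\{j\leq n\mid H_j(f)\neq0\}$ there. The map $(w^0,w^1)\mapsto w^1-Rw^0$ identifies the quotient with $k^B$, and the induced operator with $\Phi_{\bar A(f)}$. Since $H_{n+1}(f)\neq0$, the assertion follows from Proposition \ref{dwork}.
\end{proof}

\section{Stable rank in families}

For $0\leq m\leq h$ put
\begin{equation}
Y_m=\{f\in\Omega\mid m(f)\leq m\}=\{f\in\Omega\mid\st\bar A(f)\leq m+\delta\}.
\end{equation}
These sets are closed in $\Omega$, and $Y_h=\Omega$. The following is the well-known purity of the $p$-rank stratification (compare \cite{O,Ko}). We recall the proof by affineness, which is usually attributed to Deligne.

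\begin{lemma}\label{purity}
Let $Z\subseteq\Omega$ be closed and irreducible, and let $s$ be the maximum of $\st\bar A$ on $Z$. The subset of $Z$ where $\st\bar A<s$ is empty or has pure codimension one in $Z$.
\end{lemma}

\begin{proof}
The equations ${}^t\bar Av^{(p)}=v$ define a group scheme $G$ that is affine and \'etale over $Z$. Its zero section is open and closed. Hence the scheme $G'$ of ${\mathbb F}_p$-independent $s$-tuples is open and closed in $G^s$, and so is affine over $Z$. It is a ${\rm GL}_s({\mathbb F}_p)$-torsor over the open set $Z'\subseteq Z$ where $\st\bar A=s$. Thus the inclusion $Z'\to Z$ is affine, and the complement of $Z'$ is empty or of pure codimension one.
\end{proof}

As in \cite{FG}, a bound for the smallest stratum controls the others.

\begin{lemma}\label{chain}
Let $f_*\in Y_0$, and suppose that every component of $Y_0$ through $f_*$ has codimension at least $h$. Then for $0\leq m\leq h$, every component of $Y_m$ through $f_*$ has codimension $h-m$, and its general member satisfies $m(f)=m$.
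\end{lemma}

\begin{proof}
By Lemma \ref{purity} and descending induction on $m$, every component of $Y_m$ has codimension at most $h-m$. Let $Z$ be a component through $f_*$, and let $m'\leq m$ be the generic value of $m(f)$ on $Z$. Put $m''=\max(m',0)$. Applying Lemma \ref{purity} at most $m''$ times, we find an irreducible subset of $Z\cap Y_0$ through $f_*$ of codimension at most $m''$ in $Z$. Hence ${\rm codim}\,Z\geq h-m''$, so that $m''=m$ and ${\rm codim}\,Z=h-m$. This proves the lemma, except that for $m=0$ we must exclude $m'<0$. If $m'<0$, then $r=1$ and $\st\bar A=0$ on $Z$. We shall apply the lemma only when $m(f_*)=0$, and we make this part of its hypothesis; semicontinuity then gives $m'\geq0$.
\end{proof}

\section{Decomposition along faces}

Let $V$ be the quotient of ${\mathbb R}^{n+1}$ by the span of ${\bf a}_1,\dots,{\bf a}_\mu$, and denote the image of $c$ in $V$ by $\bar c$. Call a vector in $({\mathbb R}_{\geq0})^{n+1}$ {\it reduced\/} if it has a zero coordinate in every block. By comparing the minimum coordinates in each block, one sees that
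\begin{equation}\label{reduced}
\text{reduced vectors with the same image in $V$ are equal.}
\end{equation}
Every $c\in{\mathbb N}^{n+1}$ with $|c|=d$, other than the ${\bf a}_i$, is reduced. By \eqref{reduced}, distinct vectors of this kind span distinct rays in $V$.

We call $f=f_0+F$ {\it pointed\/} if some linear form on $V$ is positive on $\bar c$ for all exponents $c$ of $F$. Let $C(f)$ be the cone generated by these $\bar c$. For $\sigma\subseteq V$ let $\bar A[\sigma]$ be the principal submatrix of $\bar A(f)$ indexed by $\{b\in B\mid\bar b\in\sigma\}$. The relative interior of a face $\tau$ is denoted by $\tau^\circ$. Part (b) below is analogous to Wan's boundary decomposition \cite{W}.

\begin{proposition}\label{faces}
Let $f=f_0+F$ be pointed.\\
{\bf (a)} The form $f$ lies in $\Omega$.\\
{\bf (b)} We have $\st\bar A(f)=\st\bar A[C(f)]$, and for each face $\sigma$ of $C(f)$,
\[ \st\bar A[\sigma]=\sum_{\tau}\st\bar A[\tau^\circ], \]
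where $\tau$ runs over the faces of $\sigma$.\\
{\bf (c)} If $b\in B$ is an exponent of $F$ and $\bar b$ spans an extremal ray $\tau$ of $C(f)$, then $\st\bar A[\tau^\circ]=1$.
\end{proposition}

\begin{proof}
Regard the nonzero coefficients $\lambda_c$ of $F$ as indeterminates, and give $\lambda_c$ the degree $\bar c\in V$. Since $f$ is pointed, a polynomial of degree $0$ is constant. By \eqref{Eu}, the entry of $A(f)$ in position $(b,b')$ is homogeneous of degree $p\bar b-\bar b'$.

Suppose $r=1$. Then $u_{n+1}={\bf a}$, so $H_{n+1}(f)$ has degree $0$ and equals $H_{n+1}(f_0)=e_{p-1}^\mu\neq0$. The entry of $v_j$ at $b$ has degree $\bar b-\bar{\bf e}_{n+1}+\bar{\bf e}_j$. So $\det v^0$ has degree $0$ and equals its value at $f_0$, which is $\pm1$. This proves (a). It also shows that $R_{b,b'}$ is a polynomial of degree $\bar b-\bar b'$. Hence for every $r$,
\begin{equation}\label{degree}
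\text{$\bar A(f)_{b,b'}$ is a homogeneous polynomial of degree $p\bar b-\bar b'$.}
\end{equation}

Form the directed graph on $B$ with an edge from $b'$ to $b$ whenever $\bar A(f)_{b,b'}\neq0$. The matrix is block triangular with respect to the strongly connected components of this graph, so its stable rank is the sum of theirs. Let $b_0,b_1,\dots,b_l=b_0$ be a cycle. By \eqref{degree}, the vectors $\eta_i=p\bar b_{i+1}-\bar b_i$ lie in $C(f)$, and
\[ (p^l-1)\bar b_0=\sum_{i=0}^{l-1}p^i\eta_i. \]
So $\bar b_0$ lies in the relative interior of the smallest face containing all the $\eta_i$. By rotating the cycle, the same is true of each $\bar b_i$. This proves (b).

In (c), $b$ is the only exponent of $F$ and the only element of $B$ with image in $\tau$. By \eqref{degree} we may therefore compute $\bar A(f)_{b,b}$ with $f=f_0+\lambda_bx^b$. As $b,{\bf a}_1,\dots,{\bf a}_\mu$ are linearly independent,
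\[ A(f)_{b,b}=E_{(p-1)(b+{\bf a})}(\lambda)=e_{p-1}^{\mu+1}\lambda_b^{p-1}\neq0. \]
If $r=1$ and $j\leq n$, every exponent of $y\,\partial f/\partial x_j$ lies in $B^0$ or equals $b+{\bf e}_{n+1}-{\bf e}_j$. So row $b$ of $v^1$ vanishes, and $\bar A(f)_{b,b}=A(f)_{b,b}$.
\end{proof}

The next two lemmas will be used only when $r=1$. Call a set of variables {\it small\/} if it contains $y$ and at most $d-2$ variables from each block.

\begin{lemma}\label{small}
Let $r=1$. Suppose that $F\in S$ and $b,b'\in B^+$ involve only the variables of a small set. Then $f=f_0+F$ is pointed, $b$ and $b'$ lie in $B$, and $\bar A(f)_{b,b'}$ is $(-1)^{\mu+1}$ times the coefficient of $x^{pb-b'}$ in $F^{p-1}$.
\end{lemma}

\begin{proof}
Give the variables of the small set weight $1$, and choose the other weights so that each block has total weight $0$. This shows that $f$ is pointed. An element of $B^0$ involves $d-1$ variables of one block, so $b,b'\in B$.

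Each block contains at least two variables that occur in no monomial of $f$ other than $x^{{\bf a}_i}$. In the sum \eqref{Eu} for $A(f)_{b,b'}=E_{(p-1){\bf a}+pb-b'}$, these variables force $\nu_{{\bf a}_i}=p-1$ for all $i$. The other $\nu_c$ then add up to $p-1$. Since $(p-1)!=-1$ in $k$, the multinomial theorem gives the asserted value for $A(f)_{b,b'}$.

It remains to see that column $b'$ of $A^{01}$ vanishes. Let $b''={\bf e}_{n+1}+{\bf a}_i-{\bf e}_j\in B^0$. One of the two variables just mentioned in the $i$-th block is different from $x_j$. Its exponent in $(p-1){\bf a}+pb''-b'$ is $2p-1$, which forces $\nu_{{\bf a}_i}=2p-1$. This is impossible, because the exponent of $x_j$ is at most $p-1$.
\end{proof}

\begin{lemma}\label{roots}
Let $D\in k[y]$ have degree $\kappa\geq 1$, and let $M_{l,l'}$ be the coefficient of $y^{pl-l'}$ in $D^{p-1}$ for $1\leq l,l'\leq\kappa$. Then $D$ has at most $\st M$ distinct roots.
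\end{lemma}

\begin{proof}
The operator $\Phi_M$ is the Cartier operator on the span of the forms $y^{l-1}dy/D$, $1\leq l\leq\kappa$. For each root $\xi$ of $D$ this span contains $dy/(y-\xi)$. These forms are independent and are fixed by the Cartier operator.
\end{proof}

\section{The base point}

From now on $(n,d)\neq(3,3)$. If $r\geq2$, put $f_*=f_0$, and let $T\subseteq S$ be spanned by the $x^b$ with $b\in B$.

If $r=1$, then $\mu(d-2)\geq2$, with equality only for $(n,d)=(6,3)$ and $(4,4)$. Choose $\kappa\in\{d-1,d\}$ prime to $p$. When $\mu(d-2)=2$ and $p$ is odd, we take the even value, which is $2$ or $4$. Put
\begin{equation}
x^{b_*}=x_1^{d-\kappa}y^\kappa,\qquad f_*=f_0+x^{b_*}.
\end{equation}
Since $\kappa\geq2$, we have $b_*\in B$. Let $T$ be spanned by the $x^b$ with $b\in B$, $b\neq b_*$.

In both cases $\dim T=h$.

\begin{proposition}\label{slice}
We have $m(f_*)=0$ and $(f_*+T)\cap Y_0=\{f_*\}$.
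\end{proposition}

\begin{proof}
Let $f=f_0+F\in f_*+T$. The exponents of $F$ lie in $B$, so they have positive degree in $y_1$ and $f$ is pointed. If $f=f_*$, then $C(f)$ is a point for $r\geq2$ and a ray for $r=1$, and Proposition \ref{faces} gives $\st\bar A(f)=\delta$. If $f\neq f_*$, then $F$ has at least $1+\delta$ exponents, and they span distinct rays. So $C(f)$ has at least $1+\delta$ extremal rays, and $\st\bar A(f)\geq1+\delta$. Now apply Corollary \ref{stm}.
\end{proof}

It follows that every component of $Y_0$ through $f_*$ has codimension at least $h$. Since $m(f_*)=0$, Lemma \ref{chain} applies at $f_*$. What remains to be shown is the following.

\begin{theorem}\label{smooth}
Every irreducible component of $Y_0$ through $f_*$ meets $S^{\rm sm}$.
\end{theorem}

\begin{proof}[Proof of Theorem $\ref{main}$, assuming Theorem $\ref{smooth}$]
Choose a component $Z_0'$ of $Y_0$ through $f_*$, and then successively a component $Z'_m$ of $Y_m$ containing $Z'_{m-1}$. All of these meet $S^{\rm sm}$. Let $Z_m$ be the closure of $Z'_m\cap S^{\rm sm}$ in $S^{\rm sm}$. Part (a) follows from Lemma \ref{chain}.

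The projection $Z'_0\to S/T$ is a map between irreducible varieties of the same dimension. By Proposition \ref{slice} one of its fibers is a single point, so it is dominant. Restriction to $y_1=0$ factors through $S/T$, which proves (b).
\end{proof}

We prove Theorem \ref{smooth} by contradiction. Let $Z$ be the closure in $S$ of a component of $Y_0$ through $f_*$, and assume for the rest of the article that every member of $Z$ is singular. Since $m(f)$ is invariant under the connected group ${\rm GL}_{n+1}$, this group preserves $Z$. Choose an irreducible component $\tilde Z$ of
\[ \{(f,P)\in Z\times{\mathbb P}^n\mid f\in W_P\} \]
that dominates $Z$. It is stable under ${\rm GL}_{n+1}$, it maps onto $Z$ by properness, and
\begin{equation}\label{dimZ}
\dim\tilde Z\geq\dim S-h.
\end{equation}

\begin{lemma}\label{borel}
There is a coordinate point $P_0$ of ${\mathbb P}^n$ with $(f_*,P_0)\in\tilde Z$.
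\end{lemma}

\begin{proof}
The fiber of $\tilde Z$ over $f_*$ is nonempty and projective. It is stable under the identity component of the group of diagonal matrices fixing $f_*$, so it contains a fixed point of that torus. Since $d\geq3$, a nonzero vector in the span of the exponents of $f_*$ either has at least three nonzero coordinates or (if $r=1$) is a multiple of $b_*$. In neither case is it of the form ${\bf e}_i-{\bf e}_j$. So the torus acts on the variables by distinct characters, and its fixed points are the coordinate points.
\end{proof}

\section{Proof of Theorem \ref{smooth} when $d\nmid n$}

Here $r\geq2$, $\Omega=S$, and $T$ consists of all multiples of $y_1\cdots y_r$ in $S$. Let $Z_*\subseteq W_{P_0}\cap Y_0$ be an irreducible component through $f_0$ of the fiber of $\tilde Z$ over $P_0$. By \eqref{dimZ},
\begin{equation}\label{excess}
\dim Z_*\geq\dim S-h-n=\dim W_{P_0}-(h-1).
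\end{equation}

If two of the $y_i$ vanish at $P_0$, then $T\subseteq W_{P_0}$. By \eqref{excess}, $Z_*$ then meets $f_0+T$ in a set of positive dimension, contrary to Proposition \ref{slice}.

The only other possibility is that $r=2$ and that $P_0$ is the coordinate point of one of the $y_i$, say $y_2$. Then $T'=T\cap W_{P_0}$ has dimension $h-1$, the one missing monomial being $y_1y_2^{d-1}$. By Proposition \ref{slice}, the fiber of $Z_*\to W_{P_0}/T'$ through $f_0$ is a point. By \eqref{excess} this map is dominant. Hence the forms $f|_{y_1=0}$ with $f\in Z_*$ are dense in the space $W'$ of forms in $W_{P_0}$ that do not involve $y_1$.

The set $Z_*$ is closed and is stable under scaling of $y_1$, so it contains $f|_{y_1=0}$ whenever it contains $f$. We conclude that $W'\subseteq Z_*$.

Let $\iota$ be the transposition of the variables $x_1$ and $y_2$. The form $\iota f_0$ does not involve $y_1$ and has degree $1\leq d-2$ in $y_2$. Thus $\iota f_0\in W'\subseteq Z_*$. The space $\iota T$ consists of multiples of $x_1y_1$, so $\iota T\subseteq W_{P_0}$. By \eqref{excess}, $Y_0$ meets $\iota f_0+\iota T$ in a set of positive dimension. Since $\iota Y_0=Y_0$, this again contradicts Proposition \ref{slice}. \qed

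\section{Proof of Theorem \ref{smooth} when $d\mid n$}

Here $r=1$. We first show that $Y_0$ would contain forms with a prescribed singular point and a prescribed restriction to the hyperplane $L=\{y=0\}$. We then choose data for which no such form exists.

Write $x$ for $x_1$. If $\mu(d-2)\geq3$, choose two further block variables $z,z'$ such that $\{x,z,z',y\}$ is small. If $\mu(d-2)=2$, choose one further block variable $z$ such that $\{x,z,y\}$ is small. Let $P_*\in L$ be the point at which the block variables of this small set equal $1$ and all other variables vanish. Put
\begin{equation}\label{beta}
\beta=\begin{cases}x^{d-2}(z-x)(z'-x)&\text{if $\mu(d-2)\geq3$,}\\
x^{d-2}(z-x)^2&\text{if $\mu(d-2)=2$ and $p=2$,}\\
x^{d-3}z(z-x)^2&\text{if $\mu(d-2)=2$ and $p\neq2$.}\end{cases}
\end{equation}
The singular locus $\Sigma$ of $f_0$ in $L$ consists of the points with at most $d-2$ nonzero coordinates in each block. So both $f_0$ and $\beta$ are singular at $P_*$.

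Let $\Omega'\subseteq\Omega$ be the open set on which every principal submatrix of $\bar A$ whose index set contains $b_*$ has positive stable rank. By the proof of Proposition \ref{faces}, the only cycle in the graph of $\bar A(f_*)$ is a loop at $b_*$. Hence $f_*\in\Omega'$.

\begin{lemma}\label{lift}
There are $t\in k^\times$ and $f\in(f_*+t\beta+T)\cap Y_0\cap\Omega'$ such that $f$ is singular at $P_*$.
\end{lemma}

\begin{proof}
Since $\kappa\geq d-1$, the form $f_*$ is not singular at the coordinate point of $y$. So the point $P_0$ of Lemma \ref{borel} lies in $L$. Let $\tilde Z_0$ be a component of $\tilde Z\cap(\Omega\times L)$ through $(f_*,P_0)$. By \eqref{dimZ} its dimension is at least $\dim S-h-1$. The elements of $T$ vanish on $L$, so we may define
\[ N=\{(f+T,P)\in(S/T)\times L\mid\text{$f|_L$ is singular at $P$}\}. \]
This is a vector bundle over $L$. It is therefore smooth, of dimension $(\dim S-h-n)+(n-1)=\dim S-h-1$. Let $\pi:\tilde Z_0\to N$ be the natural map.

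Suppose that $(f_*,P)\in\tilde Z_0$ and that $\Lambda\subseteq N$ is a smooth irreducible curve through $\pi(f_*,P)$. Locally $\Lambda$ is defined by $\dim N-1$ equations, so $\pi^{-1}(\Lambda)$ contains an irreducible curve $\Gamma$ through $(f_*,P)$. By Proposition \ref{slice}, the fiber of $\pi$ through $(f_*,P)$ is a single point. Hence $\Gamma$ dominates $\Lambda$.

Apply this first with $\Lambda=\{f_*+T\}\times\ell$, where $\ell\subseteq\Sigma$ is a line through $P$. By Proposition \ref{slice} we have $\Gamma\subseteq\{f_*\}\times\ell$, so $\{f_*\}\times\ell\subseteq\tilde Z_0$. Two coordinate points of $L$ are joined by a line in $\Sigma$ if $d\geq4$ or if they belong to different blocks. If $d=3$, there are at least two blocks. Also, $P_*$ is joined to the coordinate point of $x$ by a line in $\Sigma$. So a chain of such lines leads from $P_0$ to $P_*$, and $(f_*,P_*)\in\tilde Z_0$.

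Now apply it with $P=P_*$ and $\Lambda=\{(f_*+t\beta+T,P_*)\mid t\in k\}$. A general point of $\Gamma$ gives the required form.
\end{proof}

Fix $t$ and $f=f_0+F$ as in Lemma \ref{lift}. Let $\Pi\subseteq{\mathbb R}^{n+1}$ be the convex hull of $b_*$ and the exponents of $\beta$.

\begin{lemma}\label{polytope}
The form $f$ is pointed and $F$ has Newton polytope $\Pi$. The faces of $C(f)$ other than the origin correspond to the faces of $\Pi$, and $\st\bar A[\tau^\circ]=0$ for every face $\tau$ other than the ray through $\bar b_*$.
\end{lemma}

\begin{proof}
Take the weights in the proof of Lemma \ref{small} and make the weight of $y$ very large. This shows that $f$ is pointed. Let $\tau_*$ be the face of $C(f)$ whose relative interior contains $\bar b_*$. As $f\in\Omega'$, we have $\st\bar A[\tau_*^\circ]\geq1$. As $f\in Y_0$, we have $\st\bar A(f)\leq1$. By Proposition \ref{faces}(b), all other faces contribute zero.

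Every exponent of $F$ is an exponent of $\beta$ or lies in $B$. By Proposition \ref{faces}(c), an extremal ray spanned by an exponent in $B$ must be $\tau_*$, and that exponent must be $b_*$. So $C(f)$ is generated by the image of $\Pi$. The vectors in the cone over $\Pi$ are reduced, and \eqref{reduced} shows that all exponents of $F$ lie in $\Pi$. Finally, the projection to $V$ is injective on the span of $\Pi$, which gives the correspondence of faces.
\end{proof}

In particular $F$ involves only the variables of our small set, and Lemma \ref{small} computes the matrices $\bar A[\sigma]$. Since $f$ and $f_0$ are singular at $P_*$, so is $F$. We reach a contradiction in each case of \eqref{beta}.

{\it Case $1$: $\mu(d-2)\geq3$.} The polytope $\Pi$ is a pyramid with apex $b_*$ over a unit square. A lattice point of $\Pi$ with positive degree in $y$ has degree less than $1$ in both $z$ and $z'$. Setting $x=1$, we therefore have
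\[ F=t(zz'-z-z')+D(y), \]
where $D$ is monic of degree $\kappa$ and $D(0)=t$. Let $\sigma$ be the face corresponding to the edge that carries $D$. By Lemma \ref{small}, $\bar A[\sigma]$ is the matrix of Lemma \ref{roots} up to sign. By Proposition \ref{faces}(b), its stable rank is at most $1$. Hence
\begin{equation}\label{oneroot}
D=(y+\xi)^\kappa,\qquad\xi^\kappa=t\neq0.
\end{equation}
Then $(\partial F/\partial y)(P_*)=\kappa\xi^{\kappa-1}\neq0$, a contradiction.

{\it Case $2$: $\mu(d-2)=2$ and $p=2$.} Here $\kappa=3$. In terms of the exponents of $(z,y)$, the triangle $\Pi$ has vertices $(0,0)$, $(2,0)$, $(0,3)$. Setting $x=1$, we have
\[ F=tz^2+cyz+D(y) \]
with $c\in k$ and $D$ as in Case 1. Equation \eqref{oneroot} holds for the same reason as before. The condition $(\partial F/\partial y)(P_*)=0$ gives $c=\xi^2\neq0$. The only interior lattice point of $\Pi$ is $(1,1)$, and by Lemma \ref{small} the matrix $\bar A[C(f)^\circ]$ is $(c)$. This contradicts Lemma \ref{polytope}.

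{\it Case $3$: $\mu(d-2)=2$ and $p\neq2$.} Here $(d,\kappa)$ is $(3,2)$ or $(4,4)$, and $\Pi$ has vertices $(1,0)$, $(3,0)$, $(0,\kappa)$. Apart from the apex, its lattice points with positive degree in $y$ are all interior. They correspond exactly to the monomials of degree $d$ in $x,y,z$ that are divisible by $xyz$. By Lemma \ref{small}, $\bar A[C(f)^\circ]$ is, up to sign and transposition, the matrix of Frobenius on $H^1(X,{\mathcal O}_X)$, where $X$ is the plane curve $F=0$. By Lemma \ref{polytope}, this Frobenius is nilpotent.

The curve $X$ is integral. Indeed, no variable divides $F$, and a lattice triangle with a primitive edge is not the Minkowski sum of two lattice polytopes of positive dimension.

We claim that $X$ has two branches at $P_*$. If $d=3$, then
\[ F=xy^2+cxyz+tz(z-x)^2. \]
The singularity at $P_*$ forces $c=0$, so $P_*$ is a node. If $d=4$, then
\[ F=y^4+xzG,\qquad G=t(z-x)^2+y\,l(x,y,z), \]
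with $l$ linear. The singularity forces $l(P_*)=0$, so $G$ is a quadratic form in $z-x$ and $y$. If $G$ is nondegenerate, then $P_*$ is a node. Otherwise $G=tw^2$, where $w=z-x+c'y$ for some $c'\in k$. Then $w$ and $y$ are local coordinates at $P_*$, and $F=y^4+txzw^2$ has two branches because $p$ is odd. This proves the claim.

The normalization of $X$ thus factors through the curve $X'$ obtained from it by gluing two distinct points. The gluing gives a nonzero Frobenius-fixed class in $H^1(X',{\mathcal O}_{X'})$. The map $H^1(X,{\mathcal O}_X)\to H^1(X',{\mathcal O}_{X'})$ is surjective and commutes with Frobenius. So Frobenius is not nilpotent on $H^1(X,{\mathcal O}_X)$, a contradiction.

This completes the proofs of Theorems \ref{smooth} and \ref{main}. \qed

\end{document}
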